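\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Volume preserving immersions]{Manifold structure and geodesics of the space of volume preserving immersions: sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
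\subjclass{Primary 58B20, 58D15, 35R25}
\keywords{Volume preserving immersions; Sobolev metrics; geodesic equation; ill-posedness}

\begin{abstract}
We study the space $\Imm_\mu(M,N)$ of immersions which induce a given volume form on a closed manifold $M$, with the Sobolev metric of real order $l\ge0$. We first determine at which minimal immersions it is a submanifold of the space of all immersions. For $2\le\dim M<\dim N$ we then prove that the geodesic equation on its non-minimal part is locally well-posed for smooth data if and only if $l\ge1$. The positive half includes a corrected form of a conjecture of Bauer, Michor and M\"uller. For $l<1$, geodesics exist if a tension tensor is positive, and generically fail to exist if it is negative at some point. In particular, an ideal incompressible membrane with generic initial velocity admits a smooth motion exactly when its tension is everywhere positive.
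\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a closed connected oriented manifold $M$ of dimension $d$ with a volume form $\mu$, and a Riemannian manifold $(N,\bar g)$ with $\dim N>d$. The subject of this article is the set $\Imm_\mu(M,N)$ of smooth immersions with $\vol(f^*\bar g)=\mu$, together with the metrics
\[
G^l_f(h,h)=\int_M\bar g\big((1+\Delta)^lh,h\big)\,\mu,\qquad l\in[0,\infty),
\]
where $\Delta\ge0$ is the Bochner Laplacian of $f^*\bar g$. Geodesics of $G^0$ describe an ideal incompressible membrane. They generalize both Euler's equation, treated geometrically by Ebin and Marsden \cite{EM}, and the equation of an inextensible string.

Molitor \cite{Mo} derived the membrane equation and obtained a submanifold structure near embeddings with nowhere vanishing mean curvature. Gay-Balmaz and Vizman \cite{GV} approached the manifold structure through Moser's theorem and a regular value theorem for the total volume. Bauer, Michor and M\"uller \cite{BMM} proved that the set $\Imm^*_\mu(M,N)$ of all non-minimal elements is a splitting submanifold. They obtained local well-posedness of the geodesic equation for strong metrics and, conditionally on a conjecture about the pressure operator, for integer $l\ge1$.

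Without the volume constraint, well-posedness for all real $l\ge1$ is due to Bauer, Harms and Michor \cite{BHM}. With the constraint, curves have been treated by Preston \cite{P1,P2} and Iguchi and Takayama \cite{IT} for $l=0$, and by Preston and Saxton \cite{PS} for $l=1$. The existence theorems for incompressible surfaces in \cite{WZZ,ALP} concern models with viscosity and bending energy.

We examine both restrictions in \cite{BMM}, non-minimality and $l\ge1$. In Sect.~\ref{sec:min} we show that $\Imm_\mu(M,N)$ is a submanifold near a minimal immersion if and only if this immersion locally minimizes volume and the nearby minimizers form a manifold. In Sect.~\ref{sec:high} we prove the conjecture, with a necessary correction of its Sobolev indices. We deduce that for every real $l\ge1$ the geodesic spray is smooth on each completion of class $H^k$ with $k>\frac d2+1$ and $k\ge l$.

Sect.~\ref{sec:low} treats $0\le l<1$. The geodesic equation then contains a symmetric tensor $T$, the tension. We prove local well-posedness when $T>0$. For $d\ge2$ we find, at every non-minimal immersion, a nonempty open cone of velocities whose generic element is not tangent to any smooth geodesic. Thus $l=1$ is the exact threshold. The condition $T>0$ plays the part of the Taylor sign condition for free boundary fluids; see \cite{Eb,Li,CS}. Sect.~\ref{sec:ex} contains the resulting criterion for membranes and some examples.

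The non-existence theorem concerns smooth solutions and $d\ge2$. We do not decide the case of data whose tension is neither everywhere positive definite nor somewhere negative definite. For $l=0$ such data are nowhere dense.

\section{Immersions of Sobolev class}\label{sec:not}

We usually drop $(M,N)$ from the notation. For real $k>\frac d2+1$, a superscript $k$ denotes immersions of class $H^k$. A star denotes the open set where the differential of the total volume $\Vol$ is nonzero. For smooth $f$ this means that the mean curvature $\Tr^g(S)$ does not vanish identically. The pairing $\langle\cdot,\cdot\rangle$, adjoints and $\dv$ always refer to $\mu$, and $\|\cdot\|_r$ is the $H^r$-norm.

We use the following product rule \cite[Sect.~2]{BHM}. The form $\int v_1v_2v_3\,\mu$ is bounded on $H^{r_1}\times H^{r_2}\times H^{r_3}$ if
\begin{equation}\label{prod}
r_1+r_2+r_3>\tfrac d2\quad\text{and}\quad r_i+r_j\ge0\text{ for }i\ne j.
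\end{equation}
In particular $H^r$ is a module over $H^{k-1}$ for $|r|\le k-1$.

Embed $N$ isometrically in a Euclidean space $\E$. Then $g_{ij}=\partial_if\cdot\partial_jf$. Let $\Pi=\Pi_f$ be the orthogonal projection onto $f^*TN$. The metric connection $\nabla=d+[\Pi,d\Pi]$ on $M\times\E$ commutes with $\Pi$ and extends the Levi-Civita connection of $f^*TN$. We define selfadjoint operators $L=L_f$ on $\E$-valued functions and $\ell=\ell_f$ on scalar functions by
\[
\langle Lv,v\rangle=\int_M(|v|^2+g^{ij}\nabla_iv\cdot\nabla_jv)\,\mu,\qquad
\langle\ell q,q\rangle=\int_M(q^2+|dq|_g^2)\,\mu .
\]
For $f\in\Imm_\mu$, the operator $L$ restricts to $1+\Delta$ on $f^*TN$. Put $R_s=(s+L)^{-1}$ and $B_h=DL[h]$, where $D$ denotes the Fr\'echet derivative.

Write $\vol(g)=\rho(f)\mu$. The linearized constraint and its adjoint are
\[
Ah=D\log\rho\,[h]=g^{ij}\partial_if\cdot\partial_j(\Pi h),\qquad A^*q=-\Pi\dv(q\,g^{-1}df).
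\]
Functions of $f$ are extended to an open set of $\E$-valued maps by first composing $f$ with the nearest point retraction $\pr$ onto $N$.

The first lemma is a variant of results in \cite{Mu,BBHM,BHM}. Since the volume form is fixed, we obtain the symmetric range $[-k,k]$.

\begin{lem}\label{lem:pow}
If $r,r-2\alpha\in[-k,k]$, then $f\mapsto L_f^\alpha$ is a smooth map from $\Imm^k$ to the isomorphisms $H^r\to H^{r-2\alpha}$. The same holds for $\ell$.
\end{lem}

\begin{proof}
Let first $\alpha=1$. Smoothness follows from the module property. Modulo compact operators, the norm of a classical pseudodifferential operator is controlled by the supremum of its principal symbol \cite{Se1}. For smooth $f'$ near $f$, the norm of $L_{f'}^{-1}$ modulo compact operators is therefore uniformly bounded. If $f'$ is close enough to $f$, then $L_{f'}^{-1}L_f$ is the identity plus a small and a compact operator. Hence $L_f$ is Fredholm of index zero. It is injective for $r\ge1$ by positivity, and transposition gives invertibility for $r\le1$.

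The form domain of $L$ is $H^1$. By interpolation, duality and the case $\alpha=1$, the norm $\|L^{r/2}v\|_0$ is equivalent to $\|v\|_r$ for $|r|\le k$. So all the stated powers are isomorphisms. For $a\in[2-k,k]$ and $|\beta|<1$ the spectral theorem gives
\begin{gather}
\|R_s\|_{H^{a-2}\to H^a}+(1+s)\|R_s\|_{H^a\to H^a}\le C,\label{res}\\
\int_0^\infty s^\beta\|R_sv\|_a^2\,ds\le C\|v\|_{a+\beta-1}^2.\label{sq}
\end{gather}
For $f'$ near $f$ and $B=L_{f'}-L_f$ we have
\begin{equation}\label{neu}
R_s(f')=(1+R_sB)^{-1}R_s=R_s-R_sB(1+R_sB)^{-1}R_s,
\end{equation}
and the Neumann series converges on $H^a$, uniformly in $s$.

Let $0<\theta<1$ and insert \eqref{neu} into $L^{-\theta}=\frac{\sin\pi\theta}\pi\int_0^\infty s^{-\theta}R_s\,ds$. Apply Cauchy--Schwarz and \eqref{sq}, with exponents $\beta\in(-1,1-2\theta)$ and $-2\theta-\beta$, to the two outer resolvents. This shows that $L_{f'}^{-\theta}:H^r\to H^{r+2\theta}$ is a convergent power series in $B$ for $r=a+\beta-1$. All $r\in(-k,k-2\theta)$ arise in this way. The endpoint $r=k-2\theta$ follows from $L^{-\theta}=L^{-1}(L^{\theta-1})^{-1}$, and $r=-k$ by transposition. Products and inverses give the remaining powers. The proof for $\ell$ is the same.
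\end{proof}

\subsection{The geodesic equation}
Consider a metric $\langle\cI_fh,h\rangle$, where $\cI=L^l$ or one of the positive functions of $L$ used in Sect.~\ref{sec:low}. Put $\cG=\cI^{-1}$, $u=f_t$ and $m=\cI u$.

For $f\in\Imm^*_\mu$ the operator $AA^*=\Delta+|\Tr^g(S)|^2$ is invertible, so the annihilator of $\ker A$ is the range of $A^*$. The geodesics are therefore the solutions of
\begin{equation}\label{geo}
\Pi m_t=F-A^*p,\qquad\rho(f)=1,\qquad\text{where }\langle F,h\rangle=\tfrac12\langle D\cI[h]u,u\rangle .
\end{equation}

Vector fields on $M$ act on functions and tensors by Lie derivative. If $\dv Y=0$, then $A(Yf)=0$, and invariance of the metric gives
\[
\tfrac d{dt}\langle m,Yf\rangle=\tfrac12\langle D\cI[Yf]u,u\rangle+\langle\cI u,Yu\rangle=0 .
\]
So the one-form $m\cdot df$ changes only by exact forms, and we have Kelvin's theorem:
\begin{equation}\label{kelvin}
\omega:=d(m\cdot df)=dm\wedge df\quad\text{is independent of }t .
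\end{equation}

Finitely many divergence free fields span $TM$ at every point. For $d=1$ this is clear. For $d\ge2$, take coordinates with $\mu=dx$ on a ball. Cutting off a stream function shows that each $\partial_i$ agrees on a given smaller ball with a compactly supported divergence free field.

\section{The submanifold structure near minimal immersions}\label{sec:min}

Let $f_0\in\Imm_\mu$ be minimal. For a small normal field $n$ put $f^n=\exp_{f_0}n$ and $V(n)=\Vol(f^n)-\mu(M)$. The Hessian of $V$ at $0$ is given by the Jacobi operator, which is elliptic, selfadjoint and bounded below. Let $\cJ$ be its kernel, and let $\pr_\cJ$ be the $L^2$-projection onto $\cJ$.

By the implicit function theorem in H\"older spaces, for each small $\zeta\in\cJ$ there is a unique small $n_\zeta$ with $\pr_\cJ n_\zeta=\zeta$ at which the $L^2$-gradient of $V$ lies in $\cJ$. By elliptic regularity $\zeta\mapsto n_\zeta$ is smooth with values in $C^\infty$. This is the usual Lyapunov--Schmidt reduction. Set
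\[
\mathcal Z=\{\zeta\in\cJ\text{ small}:V(n_\zeta)=0\}.
\]

\begin{thm}\label{thm:min}
The set $\Imm_\mu$ is a splitting submanifold of $\Imm$ near $f_0$ if and only if
\begin{enumerate}
\item[(a)] $f_0$ is a local minimum of $\Vol$ on $\Imm$, and
\item[(b)] $\mathcal Z$ is a submanifold of $\cJ$ near $0$.
\end{enumerate}
If \textup{(a)} holds, there are smooth tame product coordinates near $f_0$ in which $\Imm_\mu$ is $\mathcal Z\times\Diff_\mu(M)\times\{0\}$.
\end{thm}

\begin{rem*}
Together with \cite{BMM}, this decides the submanifold question at every point. Unstable minimal immersions are always singular points. If $\cJ=0$, then $f_0$ is a manifold point exactly when it is stable.
\end{rem*}

\begin{proof}
We first reduce to $V^{-1}(0)$, in the manner of \cite{GV}. Every immersion near $f_0$ is uniquely of the form $f^n\circ\varphi$ with $n$ small and $\varphi$ near the identity \cite{CMM}. These coordinates are smooth and tame, as they are built from composition and inversion.

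By \cite[III.2.5.3]{Ha}, the map $\varphi\mapsto\varphi^*\mu$ is a smooth tame principal $\Diff_\mu(M)$-bundle over the volume forms of mass $\mu(M)$. Let $\chi$ be a local section with $\chi(\mu)=\mathrm{id}$. Let $\alpha_n$ be the volume form of $f^n$, rescaled to mass $\mu(M)$. Then
\[
(n,\varphi_0,\alpha)\mapsto f^n\circ\chi(\alpha_n)^{-1}\circ\varphi_0\circ\chi(\alpha),\qquad\varphi_0\in\Diff_\mu(M),
\]
is again a tame coordinate system. The volume form of this immersion is $(1+V(n)/\mu(M))\alpha$. Hence $\Imm_\mu=\{V(n)=0,\ \alpha=\mu\}$.

If (a) holds, every small zero of $V$ is a critical point, so it is one of the $n_\zeta$. In the chart $n\mapsto(\pr_\cJ n,\ n-n_{\pr_\cJ n})$ we therefore have $V^{-1}(0)=\mathcal Z\times\{0\}$. This proves the last assertion and the sufficiency of (a) and (b).

Now suppose that $\Imm_\mu$ is a splitting submanifold near $f_0$. A splitting chart provides a smooth local retraction onto $\Imm_\mu$. Applying it to $(n,\mathrm{id},\mu)$ and keeping the first coordinate gives a smooth local retraction $r$ onto $V^{-1}(0)$.

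Assume that (a) fails, and take $n_j\to0$ with $V(n_j)<0$. Choose a plane $W$ of normal fields on which $D^2V(0)$ is positive definite, and $0\ne\phi\in W$. For small $\delta>0$ and then large $j$, the function $t\mapsto V(n_j+t\phi)$ is convex on $[0,\delta]$, negative at $0$ and positive at $\delta$. It thus has a zero with positive derivative. Letting $\delta\to0$ produces $n'_j\to0$ with $V(n'_j)=0$ and $DV(n'_j)\ne0$.

Choose unit vectors $\phi_j\in W\cap\ker DV(n'_j)$. By the implicit function theorem in two variables, $\phi_j$ is tangent to a curve in $V^{-1}(0)$. So $Dr(n'_j)\phi_j=\phi_j$. A limit point $\phi_\infty$ then satisfies $Dr(0)\phi_\infty=\phi_\infty$. Differentiating $V(r(t\phi_\infty))=0$ twice gives $D^2V(0)(\phi_\infty,\phi_\infty)=0$, a contradiction. Hence (a) holds.

Finally, $\zeta\mapsto\pr_\cJ r(n_\zeta)$ is now a smooth local retraction of $\cJ$ onto $\mathcal Z$. A smooth retract of a finite dimensional manifold is a submanifold, which gives (b).
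\end{proof}

\section{Metrics of order at least one}\label{sec:high}

The pressure operator is $\Psi=A\cG A^*$. On $\Imm_\mu$ it is, up to sign, the operator introduced in \cite{BMM}.

\begin{thm}\label{thm:high}
Let $l\ge1$ and $k>\frac d2+1$ be real numbers with $k\ge l$.
\begin{enumerate}
\item The operator $\Psi:H^{k+1-2l}\to H^{k-1}$ is invertible and depends smoothly on $f\in\Imm^{*,k}$. The $G^l$-orthogonal projection $P=1-\cG A^*\Psi^{-1}A$ onto $T\Imm^{*,k}_\mu$ is a smooth bundle map.
\item The geodesic spray of $G^l$ on $\Imm^{*,k}_\mu$ is smooth. Thus geodesics exist locally, are unique and depend smoothly on their data, and $\exp_f$ is a local diffeomorphism at $0$.
\item A geodesic with smooth data is smooth on its whole interval of existence. The geodesic equation is locally well-posed on $\Imm^*_\mu$.
\end{enumerate}
\end{thm}

\begin{rem*}
The conjecture in \cite[Sect.~5]{BMM} asks for an isomorphism $H^{k+2-2l}\to H^k$. In that form it is false; see Sect.~\ref{ex:curves}. Item (1) is the version needed for the conclusions drawn from it there.
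\end{rem*}

The proof uses two lemmas. The first avoids a symbolic calculus with rough coefficients, by using that the compact operators form a closed set.

\begin{lem}\label{lem:psi}
Let $l\ge0$ and $r,r+2l-2\in[1-k,k-1]$. Then $\Psi^l=AL^{-l}A^*:H^r\to H^{r+2l-2}$ is invertible and depends smoothly on $f\in\Imm^{*,k}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pow} and the module property, $\Psi^l$ and the isomorphism $\ell^{1-l}$ depend smoothly on $f$ in the operator norm. For smooth $f$ both are classical pseudodifferential operators with principal symbol $|\xi|_g^{2-2l}$ \cite{Se2}, so their difference is compact. By density it is compact for every $f$. Hence $\Psi^l$ is Fredholm of index zero.

As $r$ decreases, the kernel can only grow and the cokernel can only shrink. So the kernel does not depend on $r$. The choice $r=1-l$ is admissible, and there $\langle\Psi^lq,q\rangle=\|L^{-l/2}A^*q\|_0^2$. Thus every $q$ in the kernel satisfies $A^*q=0$. It then lies in the kernel of $\Psi^1$ on $H^{1-k}$, and therefore in $H^{k-1}$.

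We may now test $A^*q=0$ against $Yf$ for any smooth vector field $Y$. Since $A(Yf)$ is the $g$-divergence of $Y$, we get $q=c\rho$ with $c$ constant. Then $0=\langle q,Ah\rangle=c\,D\Vol[h]$ for all $h$, so $c=0$.
\end{proof}

\begin{lem}\label{lem:force}
Under the assumptions of Theorem~\ref{thm:high}, the map $(f,u)\mapsto F$ is smooth from $\Imm^k\times H^k$ to $H^{k-2l}$.
\end{lem}

\begin{proof}
The integrand of $\langle B_hv,v'\rangle$ is trilinear in the $1$-jets of $h,v,v'$. Its coefficients are smooth functions of $(f,df)$. Note that $|2l-k-1|\le k-1$. By \eqref{prod}, this form is bounded, and smooth in $f$, on
\begin{equation}\label{tri}
H^{2l-k}\times H^a\times H^{a'}\qquad\text{whenever }a,a'\le k\text{ and }a+a'=2k+2-2l .
\end{equation}

Write $l=2j+\kappa$ with an integer $j\ge0$ and $-1<\kappa\le1$. Then $j\le l$. Differentiating $L^l=L^jL^\kappa L^j$ gives
\[
2\langle F,h\rangle=2\sum_{i=0}^{j-1}\langle B_hL^iu,L^{l-1-i}u\rangle+\langle D(L^\kappa)[h]L^ju,L^ju\rangle .
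\]
Each term of the sum is covered by \eqref{tri} and Lemma~\ref{lem:pow}. So is the last term if $\kappa=1$. If $|\kappa|<1$, the last term equals
\[
\frac{\sin\pi\kappa}\pi\int_0^\infty s^\kappa\langle B_hR_sL^ju,R_sL^ju\rangle\,ds .
\]
Take $a=a'=k+1-l$, so that $a+\kappa-1=k-2j$. By \eqref{sq} and \eqref{neu}, the map $(f,u)\mapsto(R_sL^ju)_s$ is smooth with values in $L^2(s^\kappa ds;H^a)$. So \eqref{tri} applies again. Hence $F$ is smooth with values in the dual of $H^{2l-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By Lemma~\ref{lem:psi}, $A:T_f\Imm^k\to H^{k-1}$ has the smooth right inverse $\cG A^*\Psi^{-1}$. Its range is $G^l$-orthogonal to $\ker A$. So $\Imm^{*,k}_\mu$ is a Hilbert submanifold and (1) holds.

On $T\Imm^{*,k}$ consider the equation
\[
\Pi f_{tt}=\cG\big(F-D\cI[u]u-A^*p\big),\qquad
\Psi p=A\cG\big(F-D\cI[u]u\big)+DA[u]u .
\]
Here $\Pi f_{tt}$ is the covariant acceleration. By Lemmas~\ref{lem:pow}, \ref{lem:psi} and \ref{lem:force}, the pressure $p\in H^{k+1-2l}$ and the acceleration in $H^k$ are smooth functions of $(f,u)$. The equation for $p$ says exactly that $\partial_t^2\log\rho=0$. So this smooth spray is tangent to $T\Imm^{*,k}_\mu$, and there it is equivalent to \eqref{geo}. This proves (2).

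For (3) we use the argument of \cite{EM}. The flow $\Phi_t$ commutes with $\Diff_\mu(M)$. For data $z$ of class $H^{k+1}$ and divergence free $X$, we get $X\Phi_t(z)=D\Phi_t(z)Xz$, which is continuous in $t$ with values in $H^k$. Such fields span $TM$, so $\Phi_t(z)$ is a solution in $H^{k+1}$ on the same interval. Now iterate.
\end{proof}

\section{The $L^2$-metric and metrics of order below one}\label{sec:low}

From now on $0\le l<1$. We treat $G^l$ together with a family of approximations. For $0\le\ep\le1$ let
\[
\cG=\psi(L),\qquad\psi(x)=c+\int_0^\infty\frac{d\nu(s)}{s+x},
\]
with the following choices.
\begin{itemize}
\item If $l>0$, then $c=0$ and $d\nu=\frac{\sin\pi l}\pi s^{-l}ds$, restricted to $s\le1/\ep$.
\item If $l=0$ and $\ep>0$, then $c=0$ and $\nu=\ep^{-1}\delta_{1/\ep}$.
\item If $l=\ep=0$, then $c=1$ and $\nu=0$.
\end{itemize}
For $\ep=0$ this gives $\psi(x)=x^{-l}$.

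Put $v_s=R_sm$, and define $\sigma\ge0$ and $\cR$ by
\[
\sigma^{ij}=\int\nabla^iv_s\cdot\nabla^jv_s\,d\nu,\qquad
\cR\cdot h=\int R^{\bar g}(h,\partial_if)v_s\cdot\nabla^iv_s\,d\nu .
\]
Here the curvature $R^{\bar g}$ of $N$ is extended to $\E$ by means of $\Pi$. We have
\[
\langle F,h\rangle=-\tfrac12\langle D\cG[h]m,m\rangle=\tfrac12\int\langle B_hv_s,v_s\rangle\,d\nu .
\]
For $h=\Pi h$, the variation of $g_{ij}$ is $\partial_if\cdot\partial_jh+\partial_jf\cdot\partial_ih$, and the covariant variation of $\nabla_i$ is $R^{\bar g}(h,\partial_if)$. Hence $F=\Pi\dv(\sigma\,df)+\cR$.

Define the \emph{tension} $T=\sigma+p\,g^{-1}$. Adding the components normal to $N$ turns \eqref{geo} into
\begin{equation}\label{ham}
f_t=u=\cG m,\qquad m_t=\dv(T\,df)+Z,
\end{equation}
where $Z=\cR+D\Pi[u]m-T^{ij}(\partial_i\Pi)\partial_jf$. Differentiating $A\cG m=0$ in time gives
\begin{equation}\label{press}
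\Psi p=D(A\cG)[u]m+A\cG\big(\dv(\sigma\,df)+\cR\big).
\end{equation}
These formulas define $T$ as a function of $(f,u)$, quadratic in $u$, whether or not a geodesic exists. For the $L^2$-metric, $T=p\,g^{-1}$.

For $\ep=0$ and $f_0\in\Imm^*_\mu$, consider the open cones
\begin{align*}
\cU_+&=\{u\in T_{f_0}\Imm_\mu:T\text{ is positive definite at every point}\},\\
\cU_-&=\{u\in T_{f_0}\Imm_\mu:T\text{ is negative definite at some point}\}.
\end{align*}

\begin{thm}\label{thm:low}
Let $0\le l<1$ and $f_0\in\Imm^*_\mu$.
\begin{enumerate}
\item For $u_0\in\cU_+$ there is a unique smooth $G^l$-geodesic with data $(f_0,u_0)$ on some interval $[-\tau,\tau]$. The time $\tau$ is locally uniform in the data, and the geodesic depends continuously on them in $C^\infty$.
\item Let $d\ge2$. Then $\cU_-$ is nonempty. Those $u_0\in\cU_-$ for which a smooth geodesic with data $(f_0,u_0)$ exists on some interval $[0,\tau]$, $\tau>0$, form a meagre set.
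\end{enumerate}
\end{thm}

Theorems~\ref{thm:high} and \ref{thm:low} and Baire's theorem give the threshold.

\begin{cor}
Let $2\le d<\dim N$, $l\ge0$ and $f_0\in\Imm^*_\mu$. The geodesic equation of $G^l$ is locally well-posed for all smooth initial velocities at $f_0$ if and only if $l\ge1$. For $l<1$, the domain of $\exp_{f_0}$ contains no neighborhood of $0$.
\end{cor}

\subsection{Estimates uniform in $\ep$}
Let $L_0$ be one plus a fixed smooth Laplacian. Let $H^r_\theta$ be the space with norm $\|\psi(L_0)^{-\theta/2}L_0^{r/2}v\|_0$. For $\ep=0$ it equals $H^{r+\theta l}$. The function $\psi$ is nonincreasing, $x\psi(x)$ is nondecreasing, and $\psi(1)$ is bounded above and below. So the inclusions $H^{r+1}_{\theta-1}\subset H^r_\theta\subset H^r_{\theta-1}$ are uniform in $\ep$. We put
\[
z=(f,m),\qquad E^r=H^{r+1}\times H^r_{-1}.
\]

Let $\cO^k\subset H^k\times H^k$ be the open set where $\pr\circ f\in\Imm^{*,k}$. We use the following terms.
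\begin{itemize}
\item A function of $z$ with values in a Banach space is \emph{regular} if it is smooth on some $\cO^k$ and it and each of its derivatives are bounded on compact sets, uniformly in $\ep$.
\item A tensor field depending on $z$ is regular if it is regular with values in every $H^r$.
\item An operator depending on $z$ has \emph{order} $(a,b)$ if it is regular with values in $L(H^r_\theta,H^{r-a}_{\theta-b})$ for all $r,\theta$.
\end{itemize}
The index $k$ may depend on $r$ and $\theta$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:calc}\leavevmode
\begin{enumerate}
\item[(a)] $\cG$ and $\psi(\ell)$ have order $(0,-2)$. Their inverses have order $(0,2)$.
\item[(b)] Let $Q$ be a first order differential operator with regular coefficients, from $\E$-valued to scalar functions. Then $\psi(\ell)Q-Q\cG$ has order $(0,-2)$.
\item[(c)] $\Psi^{-1}$ has order $(-2,2)$.
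\item[(d)] As a function of $(f,v)$, the operator $h\mapsto D\cG[h]v$ has order $(0,0)$.
\item[(e)] $u,T,Z$ are regular. Their derivatives are regular with values in $L(E^r,H^r_1)$, $L(E^r,H^r)$ and $L(E^r,H^r_{-1})$, respectively.
\end{enumerate}
\end{lem}

Only finitely many pairs $(r,\theta)$ will be used, and we fix one large integer $k$ which serves for all of them. Higher derivatives are obtained from symmetry instead.

Let $X$ be divergence free, and let $K\ge1$. All our maps $\Phi$ commute with the flow of $X$. Hence $X^K\Phi(z)$ is a sum of terms $D^i\Phi(z)[X^{j_1}z,\dots,X^{j_i}z]$ with $j_1+\dots+j_i=K$. In each term at most one index exceeds $K/2$. So if $D\Phi$ is regular with values in $L(E,E')$, then
\begin{equation}\label{faa}
\|X^K\Phi(z)-D\Phi(z)X^Kz\|_{E'}\lesssim\sum_{j<K}\|X^jz\|_E .
\end{equation}
Here and below, implied constants depend on $K$, on $X$, on a compact subset of $\cO^k$ containing $z$, on a bound for $\|\omega\|_K$, and on a bound for the \emph{low norms}
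\[
\|X^jz\|_k,\qquad j\le K/2 .
\]
They do not depend on $\ep$. The same quantities bound $z_t$, $T_t$ and, for $j\le K/2$, the fields $X^ju$ and $X^jT$, in as high a fixed Sobolev norm as we need.

Write $df\cdot dv$ for the tensor $\partial_if\cdot\partial_jv$. The elliptic estimate for $d+d^*$, applied to the one-form $v\cdot df$, gives
\begin{equation}\label{dc}
\|df\cdot dv\|_0\lesssim\|dv\wedge df\|_0+\|Av\|_0+\|v\|_0 .
\end{equation}
We will control the first term on the right by \eqref{kelvin}, applying Lemma~\ref{lem:calc}(b) to the components of $v\mapsto dv\wedge df$. Gaining regularity from the Lagrangian conservation of vorticity is a familiar device for free boundary fluids; see \cite{CS,KTV}.

\subsection{Positive tension}

\begin{proof}[Proof of Theorem \ref{thm:low}(1)]
\emph{Approximate solutions.} For $\ep>0$ the measure $\nu$ is finite and has compact support. The positive operator $\cG:H^{k-2}\to H^k$ is then smooth in $f\in\Imm^k$, and it differs from a positive multiple of $L^{-1}$ by a compact operator. So $\cG$ is invertible. By Lemma~\ref{lem:psi} and positivity, so is $\Psi:H^{k-1}\to H^{k-1}$. Also $F=\Pi\dv(\sigma\,df)+\cR$ is smooth with values in $H^{k-2}$. The same holds for all larger $k$.

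The proof of Theorem~\ref{thm:high} with $l=1$ therefore applies. It yields a smooth geodesic with data $(f_0,u_0)$, which continues as long as $z$ stays in a compact subset of $\cO^k$.

As $\ep\to0$, the maps $\cG,D\cG,\sigma,\cR$ converge in $C^\infty$, uniformly on compact sets of smooth arguments. For $l>0$ this is dominated convergence. For $l=0$ it follows from $\cG=1-\ep L\cG$ and $\sigma,\cR=O(\ep)$. By Lemma~\ref{lem:calc}(a),(c), the maps $\cI$ and $p$ converge too. In particular the initial tensions are uniformly positive for small $\ep$.

\emph{Energy estimate.} Let $X$ run through a finite spanning set of divergence free fields. Put
\[
w=X^Kf,\qquad y=X^Km,\qquad\cN=1+\|z\|_{E^K}.
\]
The operator $\sum_XX^{2K}$ is elliptic. Hence \eqref{faa} and Lemma~\ref{lem:calc}(e) with $r=0$ give
\[
\|u\|_{H^K_1}+\|T\|_K+\|Z\|_{H^K_{-1}}\lesssim\cN .
\]
We claim that
\begin{gather}
w_t=\cG y+e,\qquad y_t=\dv(T\,dw+\Theta\,df)+\zeta,\label{lin}\\
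\|e\|_1+\|\Theta\|_0+\|\zeta\|_{H^0_{-1}}+\|dy\wedge df\|_{H^0_{-1}}+\|Aw_t\|_0\lesssim\cN .\label{linb}
\end{gather}
The bound for $e$ follows from \eqref{faa} for $\Phi=u$ with $r=1$, and from Lemma~\ref{lem:calc}(d). Next, $\Theta=X^KT$ and
\[
\zeta=X^KZ+\sum_{0<j<K}\tbinom Kj\dv(X^jT\,dX^{K-j}f).
\]
In each product one factor is controlled by the low norms, and the other is $O(\cN)$ in $H^1$. The last two bounds in \eqref{linb} follow in the same way on applying $X^K$ to $dm\wedge df=\omega$ and to $Au=0$. Indeed, the remaining terms there contain at most $K$ derivatives of $m$ or $u$, and at most $K+1$ derivatives of $f$.

By \eqref{dc}, Lemma~\ref{lem:calc}(b) and \eqref{linb},
\[
\|df\cdot d\cG y\|_0\lesssim\|dy\wedge df\|_{H^0_{-2}}+\|y\|_{H^0_{-2}}+\|A(w_t-e)\|_0\lesssim\cN .
\]
For $\mathcal E=\langle\cG y,y\rangle+\int T^{ij}\partial_iw\cdot\partial_jw\,\mu$, equation \eqref{lin} now gives
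\begin{equation}\label{energy}
\tfrac12\mathcal E_t=\int_M\big(T^{ij}\partial_iw\cdot\partial_je-\Theta^{ij}\partial_if\cdot\partial_j\cG y\big)\mu+\langle\zeta,\cG y\rangle+O(\cN^2)=O(\cN^2).
\end{equation}
While $T$ is uniformly positive, $\cN^2$ is comparable to $1+\|z\|_0^2+\sum_X\mathcal E$.

For $K\ge2k+6$, the low norms and $\|z\|_{k+1}$ are bounded by $\|z\|_{E^{K-1}}$. At $K=2k+6$, the estimate \eqref{energy} and the bounds on $z_t$ and $T_t$ therefore close by a continuity argument. We obtain $\tau>0$, independent of $\ep$ and locally uniform in the data, such that on $[-\tau,\tau]$ the norm $\cN$ is bounded, $T$ is uniformly positive, and $z$ stays in a compact subset of $\cO^k$. For larger $K$, induction and Gronwall's lemma bound $\cN$ on the same interval. Time derivatives are bounded by \eqref{ham}. A subsequence thus converges in $C^\infty$ to a $G^l$-geodesic.

\emph{Uniqueness.} Let $z'$ be another smooth solution with the same data. Put $(w,y)=z'-z$, $\Theta=T'-T$ and $\cN=\|(w,y)\|_{E^0}$. Then \eqref{lin} holds with
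\[
e=(\cG_{f'}-\cG_f)m',\qquad\zeta=Z'-Z+\dv(\Theta\,dw).
\]
Moreover $dy\wedge df=-dm'\wedge dw$ and $A_fw_t=(A_f-A_{f'})u'$. For short times, Lemma~\ref{lem:calc} and the mean value theorem give \eqref{linb}, with constants depending on both solutions. So \eqref{energy} holds. Gronwall's lemma for $\mathcal E+\|w\|_0^2$ gives $z'=z$ near $t=0$, and hence on $[-\tau,\tau]$. Continuous dependence follows from the uniform bounds, compactness and uniqueness.
\end{proof}

\subsection{Negative tension}
Now let $\ep=0$ and $d\ge2$. The idea is that of Hadamard's example for the Laplace equation. Where $T<0$, the initial position and the vorticity force regularity of the initial momentum. We localize by differentiating along compactly supported symmetries, so that no cutoff has to be commuted with $L^l$.

\begin{lem}\label{lem:reg}
Let $U'\Subset U$ be concentric coordinate balls with $\mu=dx$, and let $R\ge1$. Consider a smooth geodesic on $[0,1/R]$ with $f(0)=f_0$ and
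\[
\|z\|_{C^1([0,1/R];H^{2k+2})}\le R,\qquad T\le-R^{-1}g^{-1}\text{ on }[0,1/R]\times U .
\]
Then for every $j$, the norm $\|m(0)\|_{H^j(U')}$ is bounded in terms of $j,f_0,U,U',R$ and a bound for finitely many derivatives of $\omega$.
\end{lem}

\begin{proof}
For a controlled time, $z$ stays in a fixed compact subset of $\cO^k$. Choose concentric balls $U\Supset U_1\Supset U_2\Supset\dots\Supset U'$. We prove by induction on $K$ that
\begin{equation}\label{ind}
z\text{ is bounded in }L^2\big(0,\tau_K;H^K(U_K)\times H^{K-1-l}(U_K)\big)
\end{equation}
for a controlled $\tau_K>0$. The case $K=1$ holds by assumption.

Recall the embedding $L^2_tH^a\cap H^1_tH^b\subset C^0_tH^{(a+b)/2}$. With $a=K-2$ and $b=2k+2$, it shows that \eqref{ind} bounds $z$ in $C^0([0,\tau_K];H^{K/2+k}(U_K))$. So \eqref{ind} for all $K$ implies the lemma. Also, \eqref{ind} bounds the low norms for every divergence free $X$ supported in $U_K$.

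Assume \eqref{ind} and fix such an $X$. Put $w=X^Kf$, $y=X^Km$ and
\[
\Lambda=1+\sum_{j<K}\|X^jz\|_{E^0},\qquad\cN=\Lambda+\|w\|_1+\|y\|_{-l}.
\]
Then $\Lambda$ is bounded in $L^2(0,\tau_K)$. Since $\|w\|_0+\|y\|_{-1-l}\lesssim\Lambda$, interpolation gives
\begin{equation}\label{int}
\|w\|_l+\|y\|_{-1}\lesssim\cN^l\Lambda^{1-l}.
\end{equation}

\emph{The tangential part.} We show that
\begin{equation}\label{tan}
\|df\cdot dw(t)\|_0\lesssim\Lambda(t)+\int_0^t\cN .
\end{equation}
Let $\cK v=d(\cI v)\wedge df$. We have $D\cI[h]=-\cI\,D\cG[h]\,\cI$. So by Lemma~\ref{lem:calc}(a),(d), both $\cK$ and $h\mapsto D\cK[h]v$ are regular with values in $L(H^1,H^{-2l})$. Let $\cK_i$ be the $i$-th derivative of $\cK_{f\circ\varphi_s}$ at $s=0$, where $\varphi_s$ is the flow of $X$. Applying $X^K$ to $\cK f_t=\omega$ gives
\[
\sum_{j=0}^K\tbinom Kj\cK_{K-j}\,\partial_tX^jf=X^K\omega .
\]
For $j\le K/2$, the field $X^ju$ is controlled by the low norms. The expansion leading to \eqref{faa} then shows that the $j$-th term is $O(\cN)$ in $H^{-2l}$. For $j>K/2$, the operators $\cK_{K-j}$ and $\partial_t\cK_{K-j}$ are bounded from $H^1$ to $H^{-2l}$.

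Integrate over $[0,t]$, and integrate by parts in the terms with $j>K/2$. The boundary terms at time $0$ involve only $f_0$. Those at time $t$ with $j<K$ are $O(\Lambda(t))$. Hence
\[
\|\cK w(t)\|_{-2l}\lesssim\Lambda(t)+\int_0^t\cN .
\]
Lemma~\ref{lem:calc}(b) gives $\|dw\wedge df\|_0\lesssim\|\cK w\|_{-2l}+\|w\|_0$. Applying \eqref{faa} to $\log\rho=0$ gives $\|Aw\|_0\lesssim\Lambda$. Now \eqref{tan} follows from \eqref{dc}.

\emph{A virial inequality.} By \eqref{ham}, \eqref{faa} and Lemma~\ref{lem:calc}(e),
\[
w_t=\cG y+D\cG[w]m+r_1,\qquad y_t=\dv\big(T\,dw+(X^KT)\,df+r_2\big)+X^KZ,
\]
where $\|r_1\|_l+\|r_2\|_0\lesssim\Lambda$ and $\|X^KT\|_0+\|X^KZ\|_{-l}+\|D\cG[w]m\|_1\lesssim\cN$. Using \eqref{int} and \eqref{tan} we obtain
\[
\frac d{dt}\langle y,w\rangle=\langle\cG y,y\rangle-\int_MT^{ij}\partial_iw\cdot\partial_jw\,\mu+O\Big(\cN^{1+l}\Lambda^{1-l}+\cN\int_0^t\cN\Big).
\]
Since $w$ is supported in $U$, both main terms are coercive. Thus, for a controlled $c>0$,
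\begin{equation}\label{vir}
c\,\cN^2\le\frac d{dt}\langle y,w\rangle+C\cN^{1+l}\Lambda^{1-l}+C\cN\int_0^t\cN .
\end{equation}

Let $\tau\le\tau_K$ and $\eta=(1-t/\tau)^{1/(1-l)}$, so that $|\eta'|\le C_\tau\eta^l$. Multiply \eqref{vir} by $\eta^2$ and integrate by parts over $[0,\tau]$. The boundary term $\langle y,w\rangle(0)=\pm\langle m(0),X^{2K}f_0\rangle$ is bounded. Also $|\langle y,w\rangle|\lesssim\cN^{1+l}\Lambda^{1-l}$ by \eqref{int}. As $\eta$ decreases, we get
\[
c\int_0^\tau(\eta\cN)^2\le C+C_\tau\int_0^\tau(\eta\cN)^{1+l}\Lambda^{1-l}+C\tau\int_0^\tau(\eta\cN)^2 ,
\]
with $C$ independent of $\tau$. Choose $\tau\le c/(2C)$. Because $l<1$, Young's inequality now bounds $\cN$ in $L^2(0,\tau/2)$.

Apply this to fields $X$ which equal $\partial_1,\dots,\partial_d$ near $\overline{U_{K+1}}$. Interior estimates for $\sum_i\partial_i^{2K}$ give \eqref{ind} for $K+1$.
\end{proof}

\begin{lem}\label{lem:neg}
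The cone $\cU_-$ is nonempty.
\end{lem}

\begin{proof}
All operators are taken at $f=f_0$. For a function $\chi$ put $h=\cG A^*\Psi^{-1}\chi$, and let $b$ be the symmetric part of $df\cdot dh$. Then $\Tr^gb=Ah=\chi$. The map $\chi\mapsto b$ is a pseudodifferential operator with principal symbol $\xi\otimes\xi/|\xi|_g^2$.

Fix $x_0\in M$, and a cutoff $\chi_0\ge0$ in a chart centered at $x_0$ with $\chi_0(x_0)=1$. Let $\vartheta\ne0$ be a linear function of the coordinates, and put $\chi=\chi_0(1-\cos\lambda\vartheta)$. As $\lambda\to\infty$, the tensor $b(x_0)$ tends to $b_0-d\vartheta\otimes d\vartheta/|d\vartheta|^2$, where $b_0$ does not depend on $\vartheta$. Since $d\ge2$, this limit is nonzero for some $\vartheta$. We can thus fix $\chi\ge0$ with $\chi(x_0)=0$ and $b(x_0)\ne0$.

The tensor $b(x_0)$ is traceless. Choose coordinates with $\mu=dx$ such that at $x_0$ we have $g_{ij}=\delta_{ij}$ and $b_{11}<0<b_{22}$.

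Let $Y$ be divergence free and $u=Yf$. Applying $Y$ to $A\cG m=0$ and using equivariance gives $D(A\cG)[u]m=-A\cG(Ym)$. Pairing \eqref{press} with $\Psi^{-1}\chi$ therefore yields
\begin{equation}\label{test}
\int_M\chi(p+\Tr^g\sigma)\,\mu=\langle m,Yh\rangle+\int_M\sigma^{ij}(\chi g_{ij}-b_{ij})\,\mu+\langle\cR,h\rangle .
\end{equation}

Let $Q=\nabla^*(\chi g-b)^\sharp\nabla$. The middle term on the right of \eqref{test} is $\int\langle R_sQR_sm,m\rangle\,d\nu$. We have
\[
R_sQR_s=QR_s^2+R_s\big([Q,L]R_s\big)R_s,\qquad\int R_s^2\,d\nu=l\,L^{-l-1}.
\]
The operators $[Q,L]R_s$ lose one derivative, uniformly in $s$. By \eqref{sand} in the appendix, the middle term is therefore $l\langle QL^{-l-1}m,m\rangle+O(\|u\|_{l-1/2}^2)$. The same estimate gives $\langle\cR,h\rangle=O(\|u\|^2_{l-1/2})$.

Now take $Y=\partial_2\Phi\,\partial_1-\partial_1\Phi\,\partial_2$, where $\Phi=\lambda^{-1-l}\phi\sin\lambda x^2$ and $\phi\ne0$ is a cutoff near $x_0$. Then $\|u\|_{l-1/2}\to0$ as $\lambda\to\infty$. With $\xi=dx^2$, the leading terms of $Y$ and $m$ are
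\[
\lambda^{-l}\phi\cos(\lambda x^2)\,\partial_1\qquad\text{and}\qquad\lambda^l|\xi|^{2l}\phi\cos(\lambda x^2)\,\partial_1f .
\]
So \eqref{test} converges to
\[
\frac12\int_M\phi^2|\xi|^{2l}\Big(b_{11}+l\,g_{11}\Big(\chi-\frac{b(\xi^\sharp,\xi^\sharp)}{|\xi|^2}\Big)\Big)\mu .
\]
At $x_0$ the bracket equals $b_{11}-l\,b_{22}<0$. If $\phi$ has small support and $\lambda$ is large, then $p+\Tr^g\sigma<0$ at some point. Since $\sigma\ge0$, we have $T\le(p+\Tr^g\sigma)g^{-1}<0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}(2)]
By Lemma~\ref{lem:neg}, only the second assertion remains. Let $\mathcal S(U,U',R)$ be the set of initial velocities of the geodesics in Lemma~\ref{lem:reg}. Countably many such sets cover all $u_0\in\cU_-$ that admit a smooth geodesic. It suffices to show that each of them is nowhere dense in the Fr\'echet space $T_{f_0}\Imm_\mu$.

Suppose that the closure of one of them contains $\{u_0+v:\|v\|_J<\delta\}$ for some integer $J$ and some $\delta>0$. The bounds of Lemma~\ref{lem:reg} pass to this closure. For a smooth field $n$, tangent to $N$ and normal to $f_0$, put
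\[
q=\Psi^{-1}A\cG n,\qquad v=\cG(n-A^*q).
\]
Then $Av=0$ and $(\cI v)\cdot df_0=dq$. So adding $v$ to $u_0$ does not change $\omega$. Lemma~\ref{lem:reg} thus bounds $\|\cI v\|_{H^{J+1}(U')}$ for all such $v$ with $\|v\|_J<\delta$. By linearity,
\[
\|n-A^*q\|_{H^{J+1}(U')}\le C\|v\|_J\le C\|n\|_J .
\]
The principal symbol of $A\cG$ annihilates normal vectors, so $\|A^*q\|_{J+1}\le C\|n\|_J$. Hence $\|n\|_{H^{J+1}(U')}\le C\|n\|_J$ for all normal fields. This is impossible, since $\dim N>d$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Ideal incompressible membranes}
For $l=0$, equations \eqref{geo} and \eqref{press} are the system of \cite{Mo,BMM}:
\[
\nabla_tf_t=Tf.\operatorname{grad}^gp+p\Tr^g(S),\qquad\big(\Delta+|\Tr^g(S)|^2\big)p=D^2\log\rho\,[u,u].
\]
The right-hand side of the second equation is $|du|_g^2-\frac12|Dg[u]|_g^2$, plus a pointwise quadratic form in $u$.

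\begin{cor}
Let $2\le d<\dim N$, $l=0$ and $f_0\in\Imm^*_\mu$. Then $\cU_+$ and $\cU_-$ are nonempty and their union is dense. For all $u_0$ outside a meagre subset of $T_{f_0}\Imm_\mu$, a smooth solution with data $(f_0,u_0)$ exists if and only if the initial tension $p$ is positive everywhere.
\end{cor}

\begin{proof}
For $x\in M$ let $q_x(u)=p(x)$, a quadratic form in $u$. We first find a space $W$ of dimension $d+1$ on which all $q_x$ are positive definite.

Take a normal field $n\ne0$ supported in a chart. For $c\in\R^{d+1}$ put
\[
u=P\Big(\lambda^{-1}\sum_{a=1}^{d+1}c_a\sin(a\lambda x^1)\,n\Big),\qquad P=1-A^*\Psi^{-1}A .
\]
Since $A$ has order zero on normal fields, $P$ changes this field by $O(\lambda^{-1})$ in $C^1$. Hence $\Psi p$ is bounded and converges weakly to $\frac12\sum_aa^2c_a^2|dx^1|^2|n|^2$ as $\lambda\to\infty$. By elliptic compactness, $p$ converges uniformly. By the strong maximum principle, its limit is positive for $c\ne0$. For large $\lambda$ this gives $W$, and so $\cU_+\ne\emptyset$.

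Suppose that $\min_xq_x=0$ on a neighborhood of some $u_0$. Each $u$ in this neighborhood is a local minimum, hence a critical point, of some $q_x$. On $u_0+W$, each $q_x$ has exactly one critical point, and it depends smoothly on $x$. So a smooth image of $M$ contains an open subset of a space of dimension $d+1$, which is impossible. Thus $\cU_+\cup\cU_-$ is dense, and Theorem~\ref{thm:low} gives the rest.
\end{proof}

Positive tension occurs for every $l<1$. For the flat torus $f_0=(e^{ix^1},\dots,e^{ix^d})$ in $\mathbb C^d$, the curve $e^{it}f_0$ is a geodesic with $\sigma=l\,2^{l-1}g^{-1}$ and $T=2^lg^{-1}$. Theorem~\ref{thm:low}(1) applies to all nearby data.

\subsection{Singular points}
An equator $S^d\subset S^{d+1}$ is unstable, so it is a singular point of $\Imm_\mu$.

Condition (b) of Theorem~\ref{thm:min} does not follow from (a). Let $\vol(g_0)=\mu$, and give $N=M\times\R^2$ the metric $(1+y_1^2y_2^2)g_0+dy^2$. A graph over $M$ has volume at least $\mu(M)$. Equality holds exactly for the slices $M\times\{y\}$ with $y_1y_2=0$. So near $M\times\{0\}$, the set $\Imm_\mu$ is the product of $\Diff_\mu(M)$ with two crossing lines.

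\subsection{Plane curves}\label{ex:curves}
The target $H^{k-1}$ in Theorem~\ref{thm:high}(1) cannot be replaced by $H^k$. Let $l=1$. Let $f$ be a closed unit speed plane curve of class $H^k$ which is of class $H^{k+1}$ on no interval. Put $v=(1-\partial^2)^{-1}f\in H^{k+2}$. Then $\Psi1=1-f'\cdot v'$.

The vectors $f'$ and $v'$ are independent on some interval. Otherwise $f'=\pm v'/|v'|$ would be locally of class $H^{k+1}$ where $v'\ne0$. On an interval of independence, the unit vector $f'$ is a smooth function of $v'$ and $f'\cdot v'$. So $\Psi1\in H^k$ would imply $f'\in H^k$ there, contrary to the choice of $f$.

\appendix
\section{Proof of Lemma \ref{lem:calc}}

Below, ``for all $r$'' means for $r$ in a bounded range, which can be made as large as we wish by increasing $k$. All constants are uniform in $\ep$ and locally uniform in $f$.

\emph{Weighted spaces.} The weights $\psi(4^i)^{-\theta/2}$ and $\psi(4^j)^{-\theta/2}$ differ by a factor of at most $2^{|\theta||i-j|}$. If an operator is bounded $H^r\to H^{r-a}$ for all $r$, its normalized blocks between dyadic spectral subspaces decay like $2^{-C|i-j|}$, with $C$ as large as we wish. By Schur's test it is bounded $H^r_\theta\to H^{r-a}_\theta$. The same test shows that $L_0$ may be replaced by $L$ or $\ell$ in the definition of the norms.

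\emph{Resolvent integrals.} Since $\int(s+x)^{-2}d\nu\le\psi(x)/x$, the spectral theorem gives
\[
\int\|R_sv\|_r^2\,d\nu\lesssim\|v\|^2_{H^{r-1}_{-1}} .
\]
Suppose that $Q_s:H^r\to H^{r-a}$ is bounded for all $r$, uniformly in $s$. Then
\begin{equation}\label{sand}
\int R_sQ_sR_s\,d\nu:H^r_\theta\to H^{r-a+2}_{\theta+2}\quad\text{is bounded.}
\end{equation}
For $\theta=-1$ this is Cauchy--Schwarz. For other $\theta$, multiply on both sides by $\psi(L)^{-1/2}$ and use the preceding paragraph. Either resolvent may be replaced by that of $\ell$.

(a) Boundedness follows from the equivalence of norms. Regularity follows by inserting the Neumann series \eqref{neu} into \eqref{sand} with $a=2$.

(b) We have $\psi(\ell)Q-Q\cG=\int(s+\ell)^{-1}(QL-\ell Q)R_s\,d\nu$. The third order terms of $QL-\ell Q$ cancel, so \eqref{neu} and \eqref{sand} apply with $a=2$.

(c) By Lemma~\ref{lem:psi} with $l=0$, the operator $A^*$ has the left inverse $(AA^*)^{-1}A$, of order $(-1,0)$. Hence
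\[
\langle\Psi q,q\rangle\gtrsim\|A^*q\|^2_{H^0_{-1}}\gtrsim\|q\|^2_{H^1_{-1}} .
\]
By Lax--Milgram, $\Psi^{-1}:H^{-1}_1\to H^1_{-1}$ is regular. Put $\Psi_0=\ell\psi(\ell)$ and $\Psi_1=\Psi-\Psi_0$. Since $AA^*-\ell$ is of first order, (b) shows that $\Psi_1$ has order $(1,-2)$. The claim follows by taking $J$ large in
\[
\Psi^{-1}=\sum_{j<2J}(-\Psi_0^{-1}\Psi_1)^j\Psi_0^{-1}+(\Psi_0^{-1}\Psi_1)^J\,\Psi^{-1}\,(\Psi_1\Psi_0^{-1})^J .
\]

(d) We have $D\cG[h]v=-\int R_sB_hR_sv\,d\nu$. By \eqref{res} and \eqref{neu}, uniformly in $s$, the field $(1+s)R_sv$ is regular and $R_s$ has order $(-2,0)$. The operator $B_h$ is of second order in $h$, and $\int(1+s)^{-1}d\nu\le1$. This gives the claim.

(e) The claim for $u$ follows from (a) and (d). Uniformly in $s$, the field $(1+s)v_s$ is regular, and
\[
Dv_s[w,y]=R_s(y-B_wv_s)
\]
is regular with values in $L(E^r,H^{r+1})$. So $\sigma$ and $\cR$ are regular, and their derivatives are regular with values in $L(E^r,H^r)$. By \eqref{press} and (c), $p$ is regular.

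Differentiate \eqref{press} in a direction $(w,y)\in E^r$. The operator $A\cG$ has order $(1,-2)$, and $h\mapsto D(A\cG)[h]v$ has order $(1,0)$. The terms of $\Psi\,Dp[w,y]$ are of three kinds.
\begin{itemize}
\item Terms in which $A\cG$ is differentiated in the direction $w$ or $Du[w,y]$ lie in $H^{r-1}_1$.
\item The term $D(A\cG)[u]y$ lies in $H^{r-1}_1$.
\item All other terms are $A\cG$ applied to an element of $H^{r-1}$.
\end{itemize}
All of them lie in $H^{r-2}_2$, with regular dependence on $z$. By (c), $Dp$ is regular with values in $L(E^r,H^r)$. The claims for $T$ and $Z$ now follow from their definitions. \qed

\begin{thebibliography}{99}
\bibitem{ALP} H. Abels, Y. Liu, A. Poiatti, \emph{Local well-posedness of a model for fluidic elastic membranes}, arXiv:2612.15800.
\bibitem{BBHM} M. Bauer, M. Bruveris, P. Harms, P. W. Michor, \emph{Smooth perturbations of the functional calculus and applications to Riemannian geometry on spaces of metrics}, Comm. Math. Phys. 389 (2022).
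\bibitem{BHM} M. Bauer, P. Harms, P. W. Michor, \emph{Fractional Sobolev metrics on spaces of immersions}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1909.08657.
\bibitem{BMM} M. Bauer, P. W. Michor, O. M\"uller, \emph{Riemannian geometry of the space of volume preserving immersions}, Differential Geom. Appl. 49 (2016); arXiv:1603.05916.
\bibitem{CMM} V. Cervera, F. Mascar\'o, P. W. Michor, \emph{The action of the diffeomorphism group on the space of immersions}, Differential Geom. Appl. 1 (1991).
\bibitem{CS} D. Coutand, S. Shkoller, \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Eb} D. G. Ebin, \emph{The equations of motion of a perfect fluid with free boundary are not well posed}, Comm. Partial Differential Equations 12 (1987).
\bibitem{EM} D. G. Ebin, J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970).
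\bibitem{GV} F. Gay-Balmaz, C. Vizman, \emph{Principal bundles of embeddings and nonlinear Grassmannians}, Ann. Global Anal. Geom. 46 (2014); arXiv:1402.1512.
\bibitem{Ha} R. S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982).
\bibitem{IT} T. Iguchi, M. Takayama, \emph{Non-stationary motion of an inextensible closed string}, arXiv:2611.20814.
\bibitem{KTV} I. Kukavica, A. Tuffaha, V. Vicol, \emph{On the local existence and uniqueness for the 3D Euler equation with a free interface}, Appl. Math. Optim. 76 (2017).
\bibitem{Li} H. Lindblad, \emph{Well-posedness for the motion of an incompressible liquid with free surface boundary}, Ann. of Math. 162 (2005).
\bibitem{Mo} M. Molitor, \emph{Remarks on the space of volume preserving embeddings}, arXiv:1204.3155.
\bibitem{Mu} O. M\"uller, \emph{Applying the index theorem to non-smooth operators}, J. Geom. Phys. 116 (2017).
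\bibitem{P1} S. C. Preston, \emph{The motion of whips and chains}, J. Differential Equations 251 (2011).
\bibitem{P2} S. C. Preston, \emph{The geometry of whips}, Ann. Global Anal. Geom. 41 (2012); arXiv:1105.1754.
\bibitem{PS} S. C. Preston, R. Saxton, \emph{An $H^1$ model for inextensible strings}, Discrete Contin. Dyn. Syst. 33 (2013).
\bibitem{Se1} R. T. Seeley, \emph{Integro-differential operators on vector bundles}, Trans. Amer. Math. Soc. 117 (1965).
\bibitem{Se2} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967).
\bibitem{WZZ} W. Wang, P. Zhang, Z. Zhang, \emph{Well-posedness of hydrodynamics on the moving elastic surface}, Arch. Ration. Mech. Anal. 206 (2012); arXiv:1101.3640.
\end{thebibliography}

\end{document}
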